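\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\lm}{\operatorname{lm}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title[Karu's Lefschetz conjecture for the $\cc\dd$-index]{Canonical modules and Karu's Lefschetz conjecture for the $\cc\dd$-index}
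\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we prove a conjecture of Karu from 2005, which says that multiplication by general linear forms gives a Lefschetz type decomposition for the $\cc\dd$-index of a complete fan.
The proof uses Murai and Yanagawa's description of the $\cc\dd$-index by embeddings of Cohen--Macaulay modules into their canonical modules,
together with the anisotropy of the bilinear forms which these embeddings produce.
We obtain more than was conjectured.
First, the statement for fans holds over every infinite field.
Second, it holds for all regular CW-spheres in characteristic $0$, and for all Gorenstein* posets in characteristic $2$.
Third, we show that the transversality statement to which Karu reduced his conjecture is false.
\end{abstract}

\maketitle

\section{Introduction}

Since Stanley \cite{St80} deduced the necessity part of the $g$-theorem from the Hard Lefschetz Theorem,
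it has been a basic problem in $f$-vector theory to explain inequalities on face numbers by multiplication maps in Stanley--Reisner rings.
For non-simplicial spheres, the main known inequalities are the non-negativity of the coefficients of the $\cc\dd$-index,
proved by Stanley \cite{St94} for polytopes and by Karu \cite{Ka1} for Gorenstein* posets.
Karu \cite{Ka2} conjectured that, for complete fans, these inequalities also come from multiplication by general linear forms.
In this paper, we prove this conjecture.

We begin by recalling the $\cc\dd$-index.
Every poset $P$ in this paper is finite and graded, and has a minimum $\hat 0$ of rank $0$.
We write $P_i$ for the set of its elements of rank $i$, and put
$\widehat P=P\setminus\{\hat 0\}$, $\langle\sigma\rangle=\{\tau\in P:\tau\le\sigma\}$ and $\partial\sigma=\langle\sigma\rangle\setminus\{\sigma\}$.
For a field $K$, let
$$K[P]=K[x_\sigma:\sigma\in\widehat P]/(x_\sigma x_\tau:\sigma\mbox{ and }\tau\mbox{ are incomparable})$$
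be the Stanley--Reisner ring of the order complex of $\widehat P$.
We call $P$ {\em Cohen--Macaulay} or {\em Gorenstein*} over $K$ when this complex is so (see \cite{StG}).
The poset of cones of a complete fan, and more generally the face poset of a regular CW-sphere, is Gorenstein* over every field.
If $P$ is Gorenstein* over $K$, then so is $\partial\sigma$ for every $\sigma\in\widehat P$.

Let $P$ be Gorenstein* of rank $n$.
We grade $K[P]$ by $\NN^n$, giving $x_\sigma$ the degree $\ee_{\rank\sigma}$, where $\ee_i$ is the $i$th unit vector.
Put $\theta_i=\sum_{\sigma\in P_i}x_\sigma$, so that $\theta_i=0$ for $i>n$.
Then $\theta_1,\dots,\theta_n$ is a regular sequence, and the Hilbert series of $K[P]/(\theta_1,\dots,\theta_n)$ is the generating polynomial, in variables $t_1,\dots,t_n$, of the flag $h$-vector of $P$.
Consider words in two letters $\cc$ and $\dd$ of degrees $1$ and $2$.
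We write a word of degree $n$ on the positions $1,\dots,n$, and identify it with the product of the factors $1+t_i$ for each $\cc$ at a position $i$ and $t_i+t_{i+1}$ for each $\dd$ at positions $i,i+1$.
For example, $\cc\dd\cc=(1+t_1)(t_2+t_3)(1+t_4)$.
By \cite{BK}, the above Hilbert series has a unique expression
$$\Phi_P=\sum_{\deg w=n}\varphi_w(P)\,w \qquad (\varphi_w(P)\in\ZZ),$$
which is the {\em $\cc\dd$-index} of $P$.

Next we describe Karu's construction.
Fix elements $L_1,\dots,L_n\in K[P]$ with $\deg L_i=\ee_i$.
To each word $w$ of degree at most $n$ we attach a graded module $N_w=N_w(P)$.
For the empty word $1$, let $N_1=K[P]/\theta_1K[P]$.
Suppose that $N_w$ is defined and that $\deg w=l-1<n$.
Let $N_w^j$ be the sum of the graded components of $N_w$ whose degree has $l$th coordinate $j$.
Then multiplication gives a map
\begin{align}
\label{Lmap}
L_l:N_w^0\longrightarrow N_w^1.
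\end{align}
Let $Q_w$ be its cokernel, with all degrees lowered by $\ee_l$. We define
$$N_{w\cc}=N_w^0/\{y\in N_w^0:L_ly\in\theta_{l+1}N_w^1\}
\quad\mbox{and, if $l<n$,}\quad
N_{w\dd}=Q_w/\theta_{l+2}Q_w.$$
We say that $L_1,\dots,L_n$ is a {\em Lefschetz sequence} for $P$ if, for every word $w$ of degree $l-1<n$,
the map \eqref{Lmap} is injective and $\theta_{l+1}Q_w=0$.
In the terminology of \cite[Definition 1.1]{Ka2}, this means that $L_1,\dots,L_n$ define a {\em Lefschetz operation} on $K[P]$ (see Remark \ref{compare}).
For such a sequence one has
$$\varphi_w(P)=\dim_K N_w\qquad\mbox{for all words $w$ of degree $n$.}$$

\begin{conjecture}[{Karu \cite[Conjecture 1.3]{Ka2}}]
\label{conj}
If $P$ is the poset of cones of a complete fan of dimension $n$, then general elements $L_1,\dots,L_n\in\CC[P]$ of degrees $\ee_1,\dots,\ee_n$ form a Lefschetz sequence.
\end{conjecture}

Karu \cite[Theorem 1.2]{Ka2} proved a weaker statement for fans, in which the multiplication \eqref{Lmap} is replaced by a self-adjoint map chosen separately for each word.
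He remarked that his proof does not extend to Gorenstein* posets.
As far as we know, Conjecture \ref{conj} has remained open.
Decompositions of a combinatorial kind for the $\cc\dd$-index are known under partitionability assumptions \cite{CGS}, but they do not concern multiplication.
Oba \cite{Ob} proved a multigraded Lefschetz theorem for balanced spheres of type $\mathbf a$.
It compares the degrees $\mathbf b$ and $\mathbf a-\mathbf b$ for $2\mathbf b\le\mathbf a$, which leaves only $\mathbf b=\zero$ for the grading considered here.

To state our results, we say that an ordering $\tau_1,\dots,\tau_s$ of the maximal elements of a Gorenstein* poset is a {\em Cohen--Macaulay ordering} (over $K$)
if $\langle\tau_1\rangle\cup\dots\cup\langle\tau_j\rangle$ is Cohen--Macaulay over $K$ for every $j$.
A shelling is such an ordering, so the face poset of the boundary of a convex polytope has one by \cite{BM}.
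Our main result is the following.

\begin{theorem}
\label{main1}
Let $P$ be a poset of rank $n$ which is Gorenstein* over an infinite field $K$. Assume one of the following conditions.
\begin{itemize}
\item[(i)] For every $\sigma\in\widehat P$, the poset $\partial\sigma$ has a Cohen--Macaulay ordering.
\item[(ii)] The characteristic of $K$ is $2$.
\item[(iii)] The characteristic of $K$ is $0$, and $\partial\sigma$ is Gorenstein* over $\FF_2$ for every $\sigma\in\widehat P$.
\end{itemize}
Then general elements $L_1,\dots,L_n\in K[P]$ of degrees $\ee_1,\dots,\ee_n$ form a Lefschetz sequence.
\end{theorem}

Complete fans satisfy (i), since their cones are cones over polytopes. The fan itself need not be shellable.
Hence Conjecture \ref{conj} is true, even over an arbitrary infinite field.
Part (iii) covers all regular CW-spheres, and indeed all regular CW-complexes whose face posets are Gorenstein* over $\QQ$.

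We derive Theorem \ref{main1} from a stronger property of the posets $\partial\sigma$.
Let $k$ be a field and let $c_\sigma$ $(\sigma\in\widehat P)$ be indeterminates.
We call $L_i=\sum_{\sigma\in P_i}c_\sigma x_\sigma$ the {\em generic forms}; their coefficients lie in $k(c)=k(c_\sigma:\sigma\in\widehat P)$.
For a Lefschetz sequence, each vector space $N_w$ with $\deg w=n$ carries a natural symmetric bilinear form.
Recall that such a form $B$ is {\em anisotropic} if $B(y,y)\ne0$ for all $y\neq0$.
We say that $P$ is {\em anisotropic over $k$} if the generic forms are a Lefschetz sequence over $k(c)$ and the forms on all these spaces $N_w$ are anisotropic.

\begin{theorem}
\label{main2}
A poset $P$ which is Gorenstein* over a field $k$ is anisotropic over $k$ in each of the following cases.
\begin{itemize}
\item[(i)] The poset $P$ and all the posets $\partial\sigma$ have Cohen--Macaulay orderings.
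\item[(ii)] The characteristic of $k$ is $2$.
\item[(iii)] $k=\QQ$, and $P$ is Gorenstein* over $\FF_2$.
\end{itemize}
\end{theorem}

Our starting point is the reading of \cite{Ka1} given by Murai and Yanagawa \cite{MY}.
They embed a Cohen--Macaulay module into its canonical module, and recover a part of the $\cc\dd$-index from the Hilbert series of the quotient \cite[Lemma 5.3]{MY}.
They also observed that the canonical modules which occur are generated in degree zero \cite[Lemma 7.1]{MY}.
We view \eqref{Lmap} as such an embedding.
The Hilbert series then shows that only injectivity has to be proved, and generation in degree zero reduces injectivity to a question on the forms attached to the posets $\partial\sigma$.

The idea of proving Lefschetz properties by anisotropy over a field of rational functions of characteristic $2$ is due to Papadakis and Petrotou \cite{PP}; see also \cite{Ad,APP}.
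They also treated polygons over arbitrary fields using initial terms.
The passage from characteristic $2$ to characteristic $0$ follows the approach of Karu and Xiao \cite{KX}.
Those works use a generic system of parameters, while here $\theta_1,\dots,\theta_n$ are fixed, so their theorems do not apply.

The paper proceeds as follows.
In Section 2, we study the modules $N_w$ and their pairings.
In Section 3, we show that the generic forms are a Lefschetz sequence if all the posets $\partial\sigma$ are anisotropic.
In Section 4, we prove Theorem \ref{main2}(i).
In Section 5, we prove the rest of Theorem \ref{main2} and deduce Theorem \ref{main1}.
In Section 6, we disprove a second conjecture from \cite{Ka2}, and discuss the Gorenstein* posets which Theorem \ref{main1} does not cover.

\section{Poincar\'e modules}

In this section, $P$ is a poset of rank $n$ which is Gorenstein* over a field $K$, and $L_1,\dots,L_n$ are arbitrary elements of degrees $\ee_1,\dots,\ee_n$.
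Let $R_l$ be the subalgebra of $K[P]$ generated by the variables of rank at least $l$, and let $A_l=K[\theta_l,\dots,\theta_n]\subset R_l$.
Both are equal to $K$ when $l>n$.
The $i$th coordinate of the degree of a homogeneous element $y$ is denoted by $\deg_iy$.
We often use that, for $\sigma,\tau\in P_i$,
\begin{align}
\label{square}
x_\sigma^2=\theta_ix_\sigma\qquad\mbox{and}\qquad x_\sigma x_\tau=0\ \mbox{ if }\sigma\ne\tau.
\end{align}

\subsection*{Poincar\'e modules}

\begin{definition}
Let $1\le l\le n+1$. A {\em Poincar\'e module of level $l$} is a finitely generated graded $R_l$-module $N$ with a symmetric $A_{l+1}$-bilinear pairing $\langle-,-\rangle:N\times N\to A_{l+1}$ satisfying the following conditions.
\begin{itemize}
\item[(a)] $N$ is generated by $N_\zero$, is annihilated by $\theta_l$, and is free over $A_{l+1}$.
\item[(b)] The pairing is homogeneous of degree $-(\ee_l+\dots+\ee_n)$, and $\langle ry,z\rangle=\langle y,rz\rangle$ for all $r\in R_l$.
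\item[(c)] The pairing is perfect, that is, it induces an isomorphism from $N$ to $\Hom_{A_{l+1}}(N,A_{l+1})$.
\end{itemize}
\end{definition}

A Poincar\'e module of level $n+1$ is a vector space with a non-degenerate symmetric form.
If $l\le n$, then (a) and \eqref{square} give $N=N^0\oplus N^1$, where the superscript is the value of $\deg_l$, and
\begin{align}
\label{generators}
N^0=R_{l+1}N_\zero,\qquad N^1=\sum_{\rho\in P_l}x_\rho R_{l+1}N_\zero.
\end{align}
By (b), the pairing vanishes on $N^0\times N^0$ and on $N^1\times N^1$.
Thus (c) identifies $N^1$ with $\Hom_{A_{l+1}}(N^0,A_{l+1})$, which is, up to a shift, the canonical module of the Cohen--Macaulay $R_{l+1}$-module $N^0$.

The first example is $N_1$.
The fundamental cycle of the order complex assigns to the maximal chains $C$ of $\widehat P$ signs $\varepsilon_C=\pm1\in K$, unique up to a common sign,
such that $\varepsilon_C=-\varepsilon_{C'}$ whenever $C$ and $C'$ differ in one element.
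For $f\in K[P]$, let $f_C\in A_1$ be obtained by substituting $\theta_{\rank\sigma}$ for $x_\sigma$ if $\sigma\in C$, and $0$ otherwise. Define
$$\tr_P(f)=\frac1{\theta_1\cdots\theta_n}\sum_C\varepsilon_Cf_C .$$
This lies in $A_1$, since the summands cancel in pairs when we set $\theta_i=0$.
The map $\tr_P$ is $A_1$-linear and sends $\prod_{\sigma\in C}x_\sigma$ to $\varepsilon_C$.
Hence it induces a functional on the Artinian Gorenstein algebra $K[P]/(\theta_1,\dots,\theta_n)$ which is non-zero on the socle.
It follows that $\tr_P(fg)$ is a perfect pairing on the free $A_1$-module $K[P]$.
Its reduction modulo $\theta_1$ makes $N_1$ a Poincar\'e module of level $1$.

\subsection*{Embeddings into canonical modules}

\begin{lemma}
\label{free}
Let $l<n$. If the cokernel of an injective homogeneous map between finitely generated graded free $A_{l+1}$-modules is annihilated by $\theta_{l+1}$, then it is free over $A_{l+2}$.
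\end{lemma}

\begin{proof}
By the depth lemma \cite[Proposition 1.2.9]{BH}, the cokernel has depth at least $\dim A_{l+1}-1=\dim A_{l+2}$. Now apply the Auslander--Buchsbaum formula over $A_{l+2}$.
\end{proof}

We call a word $w$ {\em admissible} for $P$ if the map \eqref{Lmap} is injective for every proper initial subword of $w$.
If $\deg w=l-1$, we put $\Phi^w=\sum_v\varphi_{wv}(P)\,v$, where $v$ runs over the words of degree $n-l+1$, written on the positions $l,\dots,n$.
The next statement combines the main construction of \cite{Ka2} with the Hilbert series computation of \cite[Lemma 5.3]{MY}.

\begin{proposition}
\label{construction}
If $w$ is an admissible word of degree $l-1$, then $N_w$ is a Poincar\'e module of level $l$ with the Hilbert series $\Phi^w/\prod_{i>l}(1-t_i)$.
If moreover $l\le n$ and \eqref{Lmap} is injective, then $\theta_{l+1}Q_w=0$.
\end{proposition}

\begin{proof}
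We have seen the first assertion for the empty word.
Suppose that it holds for $w$ and that $L=L_l:N^0\to N^1$ is injective, where $N=N_w$.
We prove the second assertion for $w$ and the first one for $w\cc$ and $w\dd$.

If $l=n$, then $N^0$ and $N^1$ are dual vector spaces of dimension $\varphi_{w\cc}(P)$.
So $L$ is bijective, and $\langle y,Lz\rangle$ is a non-degenerate symmetric form on $N_{w\cc}=N^0$.

Let $l<n$ and $\theta=\theta_{l+1}$. Since $\Phi^w=(1+t_l)\Phi^{w\cc}+(t_l+t_{l+1})\Phi^{w\dd}$, the Hilbert series of $N^0$ and $N^1$ are
$$H^0=\frac{\Phi^{w\cc}+t_{l+1}\Phi^{w\dd}}{\prod_{i>l}(1-t_i)}\qquad\mbox{and}\qquad H^1=\frac{t_l(\Phi^{w\cc}+\Phi^{w\dd})}{\prod_{i>l}(1-t_i)}.$$
Hence the Hilbert series of $Q_w$ is $t_l^{-1}H^1-H^0=\Phi^{w\dd}/\prod_{i>l+1}(1-t_i)$.
It does not involve $t_{l+1}$, so
\begin{align}
\label{concentrated}
\mbox{$Q_w$ is zero in all degrees with $\deg_{l+1}>0$.}
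\end{align}
In particular $\theta Q_w=0$. Thus there is a unique $R_{l+1}$-linear map
\begin{align}
\label{alpha}
\alpha:N^1\longrightarrow N^0\qquad\mbox{with}\qquad L\alpha=\theta,\quad \alpha L=\theta.
\end{align}
It is injective and has degree $\ee_{l+1}-\ee_l$, and $N_{w\cc}=N^0/\alpha N^1$.
So the Hilbert series of $N_{w\cc}$ is $H^0-t_{l+1}t_l^{-1}H^1=\Phi^{w\cc}/\prod_{i>l+1}(1-t_i)$.
By Lemma \ref{free}, $N_{w\cc}$ and $Q_w$ are free over $A_{l+2}$.
By \eqref{generators} and \eqref{concentrated}, they are generated in degree $\zero$ over $R_{l+1}$ and $R_{l+2}$ respectively.

We define pairings on $N_{w\cc}$ and on $Q_w$, with values in $A_{l+1}/(\theta)=A_{l+2}$, by
\begin{align}
\label{pairings}
\langle[y],[z]\rangle=\langle y,Lz\rangle\bmod\theta,\qquad
\langle[u],[v]\rangle=\langle\alpha u,v\rangle\bmod\theta,
\end{align}
where $y,z\in N^0$ and $u,v\in N^1$.
They are symmetric, the second one because $\theta\langle\alpha u,v\rangle=\langle\alpha u,L\alpha v\rangle$.
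They are well defined since $\langle\alpha u,Lz\rangle=\theta\langle u,z\rangle$, and they satisfy (b) for the levels $l+1$ and $l+2$.

We check that the second pairing is perfect.
A homomorphism $Q_w\to A_{l+2}$ lifts to a homomorphism $N^1\to A_{l+1}$, which is $\langle y,-\rangle$ for some $y\in N^0$.
As $\langle y,LN^0\rangle\subset(\theta)$, we have $Ly=\theta u$ for some $u\in N^1$, and so $y=\alpha u$.
Also, if $\langle\alpha u,N^1\rangle\subset(\theta)$, then $\alpha u=\theta z$ for some $z\in N^0$, and so $u=Lz$ and $[u]=0$.
Interchanging $L$ and $\alpha$ gives the proof for the first pairing.
This settles $N_{w\cc}$, and reducing $Q_w$ and its pairing modulo $\theta_{l+2}$ settles $N_{w\dd}$.
\end{proof}

Consequently, $L_1,\dots,L_n$ is a Lefschetz sequence as soon as all the maps \eqref{Lmap} are injective.

\begin{remark}
\label{compare}
For a complete fan $\Delta$, the ring $\mathcal A(B\Delta)$ of \cite{Ka2} is $\CC[P]$, and the variable $x_i$ there acts as $\theta_i$.
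The modules called $C'$ and $Q'$ in \cite[Definition 1.1]{Ka2} are $N_{w\cc}\otimes\CC[x_{l+1}]$ and $Q_w$, with the pairings \eqref{pairings} multiplied by a monomial.
Their reductions modulo $x_{l+1}$ and $x_{l+2}$ are $N_{w\cc}$ and $N_{w\dd}$.
Besides our two conditions on \eqref{Lmap}, that definition only requires the operators to be self-adjoint, which holds by (b).
\end{remark}

\subsection*{Restrictions}
Let $\sigma\in P_r$ with $r\geq1$. We apply the construction to $\partial\sigma$, which has rank $r-1$, using the images of $L_1,\dots,L_{r-1}$.
The surjection $K[P]\to K[\partial\sigma]$ induces maps $N_w(P)\to N_w(\partial\sigma)$ for $\deg w\le r-1$, which we denote by $y\mapsto y|_\sigma$.

\begin{lemma}
\label{local}
Let $\sigma=\sigma_r<\dots<\sigma_n$ be a chain with $\sigma_i\in P_i$, and let $m=x_{\sigma_r}\cdots x_{\sigma_n}$.
Let $w$ be a word of degree at most $r-1$ which is admissible for $P$ and for $\partial\sigma$.
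If $y,z\in N_w(P)$ are homogeneous and $\deg_iy=\deg_iz=0$ for all $i\ge r$, then
$$\langle y,mz\rangle=\pm\langle y|_\sigma,z|_\sigma\rangle,$$
where the sign depends only on the chain.
\end{lemma}

\begin{proof}
By degrees, both sides are polynomials in the $\theta_i$ with $i<r$.
The signs $\varepsilon_{C\cup\{\sigma_r,\dots,\sigma_n\}}$ give a fundamental cycle of $\partial\sigma$.
Thus $\tr_P(mf)=\pm\tr_{\partial\sigma}(f|_\sigma)$ for any polynomial $f$ in variables of rank less than $r$, which is the assertion for the empty word.
Restriction commutes with $L_l$.
When $l<r-1$ it also commutes with $\alpha$, since $L_l\alpha=\theta_{l+1}$ and $L_l$ is injective for $\partial\sigma$.
The assertion now follows from \eqref{pairings} by induction on the number of letters of $w$.
\end{proof}

\section{Anisotropy and Lefschetz sequences}

In this section and the next, $P$ is a poset of rank $n$ which is Gorenstein* over $k$, we put $K=k(c)$, and $L_1,\dots,L_n$ are the generic forms.

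\subsection*{Leading monomials}
Let $F$ be a field, and fix a monomial order on $F[c_1,\dots,c_s]$.
If $U$ is an $F$-vector space and $y\in U\otimes_FF[c_1,\dots,c_s]$ is non-zero, we write $\lm(y)$ for the largest monomial whose coefficient in $y$ is a non-zero vector.
The next lemma is the usual argument behind Springer's theorem on quadratic forms over valued fields.

\begin{lemma}
\label{springer}
For $i=1,\dots,s$, let $B_i$ be an anisotropic form on an $F$-vector space $U_i$, and let $y_i\in U_i\otimes_FF[c_1,\dots,c_s]$.
If some $y_i$ is non-zero, then $\sum_i\pm c_iB_i(y_i,y_i)$ is non-zero for any choice of signs, and its leading monomial is $\max\{c_i\lm(y_i)^2:y_i\neq0\}$.
\end{lemma}

\begin{proof}
If $y_i\ne0$, then $\lm(B_i(y_i,y_i))=\lm(y_i)^2$ by anisotropy.
The monomials $c_i\lm(y_i)^2$ are distinct, since $c_i$ is the only variable with an odd exponent in the $i$th one.
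\end{proof}

By clearing denominators, we see that the sum is also non-zero when the $y_i$ have coefficients in $F(c_1,\dots,c_s)$.
The first line of the proof also shows that anisotropy is preserved when indeterminates are adjoined to the field.

\subsection*{Injectivity}
Suppose that $\partial\sigma$ is anisotropic over $k$ for every $\sigma\in\widehat P$.
Let $w$ be a word of degree $l-1<n$ which is admissible for $P$, and let $V=(N_w)_\zero$.
For $\rho\in P_l$, we write $B_\rho$ for the form on the vector space $N_w(\partial\rho)$, and we abbreviate $B_\rho(z|_\rho,z'|_\rho)$ to $B_\rho(z,z')$ for $z,z'\in V$.

The spaces $V$ and $N_w(\partial\rho)$, the restriction maps and the forms $B_\rho$ only involve $L_1,\dots,L_{l-1}$, and their construction commutes with field extensions.
Hence they are defined over $F=k(c_\sigma:\rank\sigma\ne l)$, and each $B_\rho$ is anisotropic over $F$.
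So Lemma \ref{springer} applies to the forms $B_\rho$ and the variables $c_\rho$ with $\rho\in P_l$.

\begin{theorem}
\label{injective}
If $\partial\sigma$ is anisotropic over $k$ for every $\sigma\in\widehat P$, then the generic forms are a Lefschetz sequence for $P$.
Moreover, the form on $N_{w\cc}$ is anisotropic for every word $w$ of degree $n-1$.
\end{theorem}

\begin{proof}
Let $w$ be an admissible word of degree $l-1<n$, and let $N=N_w$.
Consider a non-zero monomial $m=x_{\sigma_{l+1}}\cdots x_{\sigma_n}$ with $\sigma_i\in P_i$, where $m=1$ if $l=n$.
By \eqref{square}, we have $mR_{l+1}=mA_{l+1}$. We claim that
\begin{align}
\label{claim}
\mbox{if $z\in V$ and $\langle z,L_lmz\rangle=0$, then $mz=0$.}
\end{align}
By Lemma \ref{local}, $\langle z,L_lmz\rangle=\sum_\rho\pm c_\rho B_\rho(z,z)$, where $\rho$ runs over the elements of $P_l$ with $x_\rho m\ne0$.
If this sum is zero, then $z|_\rho=0$ for all these $\rho$ by Lemma \ref{springer}.
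Using Lemma \ref{local} again, we get $\langle mz,x_\rho z'\rangle=0$ for all $\rho\in P_l$ and $z'\in V$.
Then \eqref{generators} and $mR_{l+1}=mA_{l+1}$ give $\langle mz,N^1\rangle=0$, so $mz=0$.

Now let $y\in N^0$ be homogeneous with $L_ly=0$.
For each $m$ as above, \eqref{generators} shows that $my=amz$ for some $z\in V$ and some monomial $a$ in $\theta_{l+1},\dots,\theta_n$.
Since $N$ is free over $A_{l+1}$, we have $L_lmz=0$, and so $my=0$ by \eqref{claim}.
The sum of all the monomials $m$ is $\theta_{l+1}\cdots\theta_n$, so $y=0$.
Thus \eqref{Lmap} is injective for $w$.
By induction it is injective for all words, and Proposition \ref{construction} gives the first assertion.
The second one is \eqref{claim} for $l=n$.
\end{proof}

\subsection*{Words ending in $\dd$}
The poset of rank $0$ is anisotropic, since in that case $N_1=K$ with the form $\pm yz$.
So, to prove anisotropy by induction on the rank, it remains to study $N_{w\dd}$ for $\deg w=n-2$.

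Keep the hypothesis of Theorem \ref{injective}, and fix such a word $w$.
We write $N=N_w$, $V=N_\zero$, $L=L_{n-1}$ and $\theta=\theta_n$, and we let $\alpha$ be the map \eqref{alpha}.
By \eqref{concentrated}, every element of $N_{w\dd}=Q_w$ is the class $[u]$ of an element $u\in\sum_{\rho\in P_{n-1}}x_\rho V$.
Since $\alpha u$ has degree $\ee_n$, we can write
\begin{align}
\label{expression}
\alpha u=\sum_{\tau\in P_n}x_\tau z_\tau\qquad\mbox{with }z_\tau\in V.
\end{align}

\begin{lemma}
\label{formula}
For any expression \eqref{expression}, one has
$$\langle[u],[u]\rangle=\sum_{\rho\in P_{n-1}}c_\rho\sum_{\tau>\rho}\pm B_\rho(z_\tau,z_\tau).$$
Also, $\langle[u],[x_\rho z]\rangle=\sum_{\tau>\rho}\pm B_\rho(z_\tau,z)$ for all $\rho\in P_{n-1}$ and $z\in V$.
\end{lemma}

\begin{proof}
By \eqref{alpha} and \eqref{square},
$$\theta\langle\alpha u,u\rangle=\langle\alpha u,L\alpha u\rangle=\theta\sum_{\tau\in P_n}\langle z_\tau,Lx_\tau z_\tau\rangle .$$
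Also $\langle\alpha u,x_\rho z\rangle=\sum_{\tau>\rho}\langle z_\tau,x_\rho x_\tau z\rangle$.
Now apply \eqref{pairings}, and Lemma \ref{local} for the chains $\rho<\tau$.
\end{proof}

Note that, as $P$ is Gorenstein*, each sum over $\tau>\rho$ has exactly two terms.

\section{Cohen--Macaulay orderings}

In this section, we prove Theorem \ref{main2}(i).
The two terms attached to $\rho$ in Lemma \ref{formula} may cancel.
We use a Cohen--Macaulay ordering to choose $u$ in its class so that a leading monomial survives.
Throughout, we assume that $n\ge2$ and that every $\partial\sigma$ is anisotropic over $k$.

\subsection*{Order ideals}
Let $\deg w=l-1$, and let $S$ be the set of those $i$ for which $w$ has a $\dd$ at the positions $i,i+1$.
Let $E_w\subset K[P]$ be spanned by the monomials such that, for each $i<l$, $\deg_i$ is $1$ if $i\in S$ and is $0$ otherwise.
The definition of $N_w$ and \eqref{concentrated} give an $R_l$-linear surjection $E_w\to N_w$.

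For an order ideal $X\subset P$, let $I_w\subset N_w$ be the image of $E_w\cap\ker(K[P]\to K[X])$.
Thus $I_w$ is the submodule spanned by the classes of the monomials of $E_w$ whose support is not contained in $X$.
Note that $I_{w\cc}$ is the image of $I_w^0$ and that $I_{w\dd}$ is the image of $I_w^1$.
We put $\theta_X=\sum_{\tau\in X\cap P_n}x_\tau$.

\begin{lemma}
\label{ideal}
Let $X$ be a Cohen--Macaulay order ideal of rank $n$, and let $w$ be a word of degree $l-1\le n-2$.
Then $N_w/I_w$ is free over $A_{l+1}$, and $I_w=\{y\in N_w:\theta_Xy=0\}$.
\end{lemma}

\begin{proof}
The first assertion implies the second.
Indeed, $\theta_XI_w=0$ and $(\theta_n-\theta_X)N_w\subset I_w$ by the description by monomials.
So $\theta_Xy=0$ gives $\theta_ny\in I_w$, and then $y\in I_w$ by freeness.

We prove the first assertion by induction.
For the empty word, $N_1/I_1=K[X]/\theta_1K[X]$ is free over $A_2$ since $X$ is Cohen--Macaulay.
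Suppose that the lemma holds for $w$.
The maps $L_l$ and $\alpha$ are injective and commute with $\theta_X$.
By the second assertion, they induce injective maps between the free $A_{l+1}$-modules $N_w^0/I_w^0$ and $N_w^1/I_w^1$.
The cokernels of these induced maps are annihilated by $\theta_{l+1}$, so they are free over $A_{l+2}$ by Lemma \ref{free}.
The cokernel for $\alpha$ is $N_{w\cc}/I_{w\cc}$, and the reduction modulo $\theta_{l+2}$ of the cokernel for $L_l$ is $N_{w\dd}/I_{w\dd}$.
\end{proof}

\subsection*{An extension property}
Let $\tau_1,\dots,\tau_s$ be a Cohen--Macaulay ordering of $P$.
For $\rho\in P_{n-1}$, let $a(\rho)<b(\rho)$ be the indices of the two maximal elements above $\rho$.
Fix a word $w$ of degree $n-2$, and use the notation introduced before Lemma \ref{formula}. Put
$$U_j=\{z\in V:z|_\rho=0\mbox{ for all }\rho\in P_{n-1}\mbox{ with }a(\rho)=j\}.$$

\begin{lemma}
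\label{extension}
For every $z\in U_j$, there is a $z^*\in V$ such that $x_{\tau_j}z^*=x_{\tau_j}z$ and $x_{\tau_i}z^*=0$ for all $i>j$.
\end{lemma}

\begin{proof}
Let $X=\bigcup_{i<j}\langle\tau_i\rangle$, $\eta=\theta-\theta_X=\sum_{i\ge j}x_{\tau_i}$ and $J=\{y\in N^0:\eta y=0\}$.
The module $N^0/J$ is isomorphic to a submodule of $N^0$, so it is free over $K[\theta]$.
We show that the class of $x_{\tau_j}z$ in $N^0/J$ is divisible by $\theta$.

Every functional on $N^0/J$ has the form $\langle-,v\rangle$, where $v\in N^1$ is orthogonal to $J$.
So it suffices to prove $\langle x_{\tau_j}z,v\rangle\in(\theta)$ for each homogeneous $v$ of this kind.
If $\deg_nv>0$, this holds by degrees. Suppose that $\deg_nv=0$.
Since $\eta\theta_X=0$, we have $\theta_XN^0\subset J$, and therefore $\theta_Xv=0$.
It follows that $v$ is a sum of elements $x_\rho z'$ with $\rho\in P_{n-1}\setminus X$ and $z'\in V$.
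For $j=1$ this is \eqref{generators}.
For $j>1$ it follows from Lemma \ref{ideal}, since a chain is contained in $X$ if and only if its largest element is in $X$.
If such a $\rho$ is not below $\tau_j$, then $x_\rho x_{\tau_j}=0$.
If it is below $\tau_j$, then $a(\rho)=j$, and $\langle x_{\tau_j}z,x_\rho z'\rangle=\pm B_\rho(z,z')=0$.
Hence $\langle x_{\tau_j}z,v\rangle=0$.

We conclude that $x_{\tau_j}z-\theta z^*\in J$ for some $z^*\in V$.
For $i\ge j$ we have $x_{\tau_i}\eta=\theta x_{\tau_i}$, so $x_{\tau_i}J=0$.
Thus $x_{\tau_i}x_{\tau_j}z=\theta x_{\tau_i}z^*$, and the lemma follows from \eqref{square} by cancelling $\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}(i)]
We use induction on $n$. The hypothesis passes to each $\partial\sigma$, so these posets are anisotropic.
By Theorem \ref{injective}, it is enough to prove that $\langle[u],[u]\rangle\ne0$ for every non-zero $[u]\in N_{w\dd}$, where $\deg w=n-2$.

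Let $F=k(c_\sigma:\rank\sigma\ne n-1)$. Each $U_j$ is defined over $F$, and we choose a complement $Y_j$ of $U_j$ in $V$ which is defined over $F$.
Write $\alpha u=\sum_jx_{\tau_j}z_j$ as in \eqref{expression}.

We first arrange that $z_j\in Y_j$ for all $j$.
Suppose that $z_i\in Y_i$ for all $i>j$.
Let $z$ be the component of $z_j$ in $U_j$, and take $z^*$ from Lemma \ref{extension}.
Replacing $u$ by $u-Lz^*$ does not change $[u]$, and it subtracts from $\alpha u$ the element
$$\theta z^*=x_{\tau_j}z+\sum_{i<j}x_{\tau_i}z^*.$$
This gives an expression with $z_i\in Y_i$ for all $i\ge j$. We do this for $j=s,s-1,\dots,1$.

After multiplying $u$ by a common denominator, we may also assume that each $z_j$ is a polynomial in the variables $c_\rho$ $(\rho\in P_{n-1})$ whose coefficients are $F$-rational vectors of $Y_j$.
Not all $z_j$ are zero, since $\alpha$ is injective.
By Lemma \ref{formula}, $\langle[u],[u]\rangle=\Sigma_a+\Sigma_b$, where
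$$\Sigma_a=\sum_\rho\pm c_\rho B_\rho(z_{a(\rho)},z_{a(\rho)})\qquad\mbox{and}\qquad
\Sigma_b=\sum_\rho\pm c_\rho B_\rho(z_{b(\rho)},z_{b(\rho)}).$$
Choose a monomial order such that $c_{\rho'}>c_\rho$ whenever $b(\rho')>b(\rho)$.

Suppose that $z_j\ne0$.
Its leading coefficient is not in $U_j$, so there is a $\rho'$ with $a(\rho')=j$ and $\lm(z_j|_{\rho'})=\lm(z_j)$.
By Lemma \ref{springer}, $\Sigma_a\ne0$ and $\lm(\Sigma_a)\ge c_{\rho'}\lm(z_j)^2$.
On the other hand, if $b(\rho)=j$, then $b(\rho)<b(\rho')$, and every monomial of $c_\rho B_\rho(z_j,z_j)$ is at most
$$c_\rho\lm(z_j)^2<c_{\rho'}\lm(z_j)^2\le\lm(\Sigma_a).$$
This applies to every $j$ with $z_j\neq0$. Hence $\lm(\Sigma_a)$ does not occur in $\Sigma_b$, and $\Sigma_a+\Sigma_b\ne0$.
\end{proof}

\section{Characteristic two and the proof of Theorem \ref{main1}}

In characteristic $2$, the two terms attached to $\rho$ in Lemma \ref{formula} combine into one, and no ordering is needed.

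\begin{proof}[Proof of Theorem \ref{main2}(ii)]
By induction on $n$ and Theorem \ref{injective}, it is enough to consider $[u]\in N_{w\dd}$ with $\deg w=n-2$.
Take an expression \eqref{expression}.
For $\rho\in P_{n-1}$, put $y_\rho=z_\tau+z_{\tau'}$, where $\tau$ and $\tau'$ are the two elements above $\rho$.
Since $z\mapsto B_\rho(z,z)$ is additive in characteristic $2$, Lemma \ref{formula} reads
$$\langle[u],[u]\rangle=\sum_{\rho\in P_{n-1}}c_\rho B_\rho(y_\rho,y_\rho),\qquad\langle[u],[x_\rho z]\rangle=B_\rho(y_\rho,z).$$
If $\langle[u],[u]\rangle=0$, then $y_\rho|_\rho=0$ for all $\rho$ by Lemma \ref{springer}.
Then $[u]$ is orthogonal to all the classes $[x_\rho z]$, which span $N_{w\dd}$. Since the form is non-degenerate, $[u]=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}(iii)]
Let $D$ be the localization of $\ZZ[c_\sigma:\sigma\in\widehat P]$ at the prime ideal $(2)$.
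It is a discrete valuation ring with residue field $\FF_2(c)$ and fraction field $\QQ(c)$.
By part (ii), $P$ is anisotropic over $\FF_2$.
We use the following fact: a map between free $D$-modules of finite rank which is injective modulo $2$ is injective and has a free cokernel.

We prove by induction that every word $w$ is admissible over $\QQ(c)$, and that $N_w$ has a model over $D$.
By a model we mean a graded module with a pairing, defined over $D$, whose graded components are free of finite rank, and which becomes $N_w$ with its pairing after tensoring with either of the two fields.

For the empty word we take $D[P]/\theta_1D[P]$.
Its components are free by the above fact, and $\tr_P$ is defined over $\ZZ$ by the signs of the rational fundamental cycle.
Suppose that $N$ is a model of $N_w$, where $\deg w=l-1<n$.
The map $L_l:N^0\to N^1$ is injective modulo $2$. So it is injective over $D$ and over $\QQ(c)$, and its cokernel $Q$ has free components.
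If $l=n$, then $N^0$ with the form $\langle y,L_nz\rangle$ is a model of $N_{w\cc}$.
If $l<n$, then $Q$ satisfies \eqref{concentrated} because $Q/2Q$ does. Hence $\alpha$ is defined over $D$.
Both $\alpha$ and, when $l+2\le n$, the multiplication by $\theta_{l+2}$ on $Q$ are injective modulo $2$.
Therefore $N^0/\alpha N^1$ and $Q/\theta_{l+2}Q$, with the pairings given by \eqref{pairings}, are models of $N_{w\cc}$ and $N_{w\dd}$.

Thus the generic forms are a Lefschetz sequence over $\QQ(c)$.
Let $\deg w=n$. A non-zero vector of $N_w$ over $\QQ(c)$ has a multiple $y$ which lies in the model and is non-zero modulo $2$.
Then $\langle y,y\rangle$ is non-zero modulo $2$, and so it is non-zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $k$ be the prime field of $K$. The Cohen--Macaulay and Gorenstein* properties only depend on the characteristic.
So, in each of the three cases, the corresponding part of Theorem \ref{main2} shows that every $\partial\sigma$ is anisotropic over $k$.
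By Theorem \ref{injective}, the generic forms are a Lefschetz sequence for $P$ over $k(c)$.

Now carry out the definition of the modules $N_w$ over the polynomial ring $k[c]=k[c_\sigma:\sigma\in\widehat P]$.
It involves finitely many kernels, images and cokernels of maps of finitely generated modules over $k[c]$-algebras of finite type.
By generic flatness, there is a non-zero $f\in k[c]$ such that, after inverting $f$, the maps \eqref{Lmap} are injective and all these modules are flat over $k[c][f^{-1}]$.
Their formation then commutes with every specialization $k[c]\to K$ which does not annihilate $f$, and the maps \eqref{Lmap} remain injective.
By Proposition \ref{construction}, each such specialization is a Lefschetz sequence.
Since $K$ is infinite, these specializations form a non-empty Zariski open set.
\end{proof}

\section{Concluding remarks}

\subsection*{On Karu's transversality conjecture}
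Karu reduced Conjecture \ref{conj} to the following statement \cite[Conjecture 3.13]{Ka2}.
Let $V=\bigoplus_iV_i$ be an orthogonal sum of complex vector spaces with non-degenerate symmetric forms, and let $W\subset W^\perp$ be a subspace which projects onto every $V_i$.
Then there are non-zero scalars $c_i$ such that the map $L$ acting on $V_i$ by $c_i$ satisfies $W^\perp\cap L(W)=0$.
This statement is false.

\begin{example}
Let $V_1,V_2,V_3$ be copies of $\CC^2$ with the form $\langle(x,y),(x',y')\rangle=xy'+x'y$, and let
$$W=\{((x,y_1),(x,y_2),(x,y_3)):y_1+y_2+y_3=0\}.$$
Then $W=W^\perp$, and $W$ projects onto each $V_i$.
For any non-zero $c_1,c_2,c_3$, there is a non-zero vector $(y_1,y_2,y_3)$ with $\sum y_i=\sum c_iy_i=0$.
Then $v=((0,y_1),(0,y_2),(0,y_3))$ lies in $W$, and $Lv$ is a non-zero element of $W^\perp\cap L(W)$.
\end{example}

So some information on the forms beyond their non-degeneracy is needed. In our proof, it is their anisotropy over the field on which they are defined.

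\subsection*{On Gorenstein* posets}
Theorem \ref{main2} does not extend to all Gorenstein* posets.

\begin{example}
\label{projective}
Let $P$ be the face poset of a triangulation of $\mathbb{RP}^3$, which is Gorenstein* of rank $4$ over $k=\QQ$.
We use the notation of Lemma \ref{formula} for $w=\dd$.
Then $V$ is the space of functions on $P_1$ modulo the span of the constant function $1$ and the function $c:v\mapsto c_v$, and similarly for $N_\dd(\partial\rho)$ when $\rho$ is a triangle.
Give $Y=\sum_{\tau\in P_4}x_\tau V$ the form $\langle y,Ly'\rangle/\theta$.
The subspace $W=\theta V$ is totally isotropic of dimension $|P_1|-2$.
An element $y\in Y$ is orthogonal to $W$ if and only if $Ly\in\theta N^1$, so $\alpha$ induces an isometry $N_{\dd\dd}\cong W^\perp/W$.

Choose a lift of each $\tau\in P_4$ to the connected double cover.
For an odd function $f$ on the vertices of the cover, let $z_\tau\in V$ be given by the values of $f$ on the lift of $\tau$ and by zero elsewhere, and put $y(f)=\sum_\tau x_\tau z_\tau$.
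If $\tau,\tau'>\rho$, then $z_\tau|_\rho$ and $z_{\tau'}|_\rho$ agree up to a sign independent of $f$, while the signs in Lemma \ref{local} for $\rho<\tau$ and $\rho<\tau'$ are opposite.
By the computation in Lemma \ref{formula}, the elements $y(f)$ therefore form a totally isotropic subspace $Z$.

If $y(f)=0$, then $z_\tau|_\rho=0$ for all $\rho<\tau$ in $P_3$, so $f$ is a linear combination of $1$ and $c$ on each triangle of the cover.
The coefficients agree on triangles sharing an edge, so $f$ is even, and hence zero.
Thus $\dim Z=\dim W+2$.
Since $Z$ is orthogonal to $Z\cap W$, the image of $Z\cap W^\perp$ in $W^\perp/W$ has dimension at least $2$.
So $P$ is not anisotropic over $\QQ$.
\end{example}

The poset in Example \ref{projective} still has Lefschetz sequences by Theorem \ref{main1}(i), but our proof does not apply to posets in which it occurs as some $\partial\sigma$.
We leave the following question open.

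\begin{problem}
Let $P$ be Gorenstein* over an infinite field of characteristic different from $2$. Do general elements of degrees $\ee_1,\dots,\ee_n$ always form a Lefschetz sequence?
\end{problem}

\end{document}
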